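\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\de}{\partial}
\newcommand{\ch}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\newcommand{\pr}{P_\Omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Free-boundary monotonicity without visibility]{Free-boundary monotonicity for the relative perimeter: the optimal Dini condition and a convex counterexample}
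\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a free-boundary monotonicity inequality for the relative perimeter in an arbitrary Lipschitz domain. Its error term is a one-sided, zeroth-order measure of the failure of dilation invariance of the domain. When this quantity and the minimality gap satisfy a Dini condition, the perimeter density exists and all blow-ups are minimizing cones. This replaces the visibility property of Leonardi and Vianello by a condition that is optimal for the existence of the density. We then show that convexity is no substitute for it: in every sufficiently large dimension there is a convex domain with a perimeter minimizer whose density ratio has no limit at a boundary point. In convex domains of $\R^3$ this cannot happen.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be an open set with Lipschitz boundary, with $0\in\de\Omega$, and let $E\subset\Omega$ minimize, or almost minimize, the relative perimeter $\pr(E;\cdot)=P(E;\Omega\cap\cdot)$. We study the density ratio $r^{1-n}\pr(E;B_r)$ as $r\to0$.

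At an interior point of a minimizer this ratio is monotone in $r$. Two facts follow, on which much of the regularity theory rests \cite{Ma}:
\begin{itemize}
\item[(i)] the ratio has a finite limit, the density of $E$;
\item[(ii)] every blow-up of $E$ is a minimizing cone.
\end{itemize}
At boundary points, monotonicity formulas are known for domains of class $C^2$ \cite{GJ}, for locally polyhedral domains \cite{EL}, and at the vertex of a cone \cite{LV2,FMS}. The closest work to ours is that of Leonardi and Vianello \cite{LV}. They obtain (i) and (ii) under a \emph{visibility property}: for small $t$, the segments from $-u(t)e_n$ to the points of $\de\Omega\cap B_t$ must avoid $\Omega$, where $u$ is a non-decreasing $C^1$ function with $u(0)=u'(0)=0$ and
\begin{equation}\label{vis}
\int_0\ \sup_{0<s\le t}\sqrt{\frac{u(s)}s+u'(s)}\ \frac{dt}t<\infty .
\end{equation}
Visibility constrains the normal to $\de\Omega$, and it covers convex domains only under an additional rate of convergence to the tangent cone. A Dini rate also appears in the work of Beck, Jerison and Raynor \cite{BJR} on the Alt--Caffarelli--Friedman functional in convex domains. The lack of a bounded monotone quantity in the wider class of noncollapsed $\mathsf{RCD}$ spaces is discussed in \cite{BW}.

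It is natural to ask which rate is really needed, and whether the conclusions hold in every domain that has a tangent cone, or at least in every convex domain. We answer both questions for the existence of the density.

\subsection{Description of the main definitions and results}
Our statements are local, so we take $\Omega=\{x_n>\omega(x')\}$ with $\omega$ Lipschitz and $\omega(0)=0$. We define the \emph{dilation defect} of $\Omega$ by
\begin{equation}\label{beta}
\beta(r)=\frac1r\,\sup\big\{\omega(sx')-s\,\omega(x'):\ |x'|\le r,\ 1\le s\le2\big\}\ \ge 0 .
\end{equation}
As in \cite{LV}, the \emph{minimality gap} of a function $f$ of locally bounded variation up to $\de\Omega$ is
\[
\Psi_\Omega(f;A)=|Df|(\Omega\cap A)-\inf\{|Dg|(\Omega\cap A):\ \spt(g-f)\Subset A\}.
\]
We use the averaged density ratio
\[
\Theta_f(r)=\frac{c_n}{r^{n-1}}\int_{\Omega\cap B_r}\Big(1-\frac{|x|^2}{r^2}\Big)^2d|Df|,\qquad c_n=\frac{(n+1)(n+3)}8,
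\]
which equals the usual ratio on cones. For $f=\ch_E$ we write $\Psi_\Omega(E;A)$ and $\Theta_E$.

Theorem \ref{thm:mono} is a monotonicity inequality for $\Theta_f$ that holds in \emph{every} Lipschitz domain, with an error linear in $\beta$. We deduce in Theorem \ref{thm:dini} that (i) and (ii) hold whenever
\begin{equation}\label{dini}
\int_0^1\frac{\beta(r)}r\,dr<\infty\qquad\text{and}\qquad\int_0^1\frac{\Psi_\Omega(E;B_r)}{r^n}\,dr<\infty .
\end{equation}
The second condition is the one used in \cite{LV}. The first is strictly weaker than visibility. It involves neither a square root nor derivatives, and it holds as soon as $\Omega$ approaches a cone at a Dini rate in Hausdorff distance. For $n\ge3$, no non-Dini modulus for $\beta$ guarantees (i) (Proposition \ref{prop:sharp}).

The simple example behind this optimality has no tangent cone. Our main result shows that even convexity does not help.

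\begin{theorem}\label{thm:convex}
There is $n_0$ such that, for every $n\ge n_0$, there exist an open convex set $\Omega\subset\R^n$ with $0\in\de\Omega$, a set $E\subset\Omega$ and $r_0>0$ such that $\Psi_\Omega(E;B_{r_0})=0$ and
\[
\liminf_{r\to0}\frac{\pr(E;B_r)}{r^{n-1}}<\limsup_{r\to0}\frac{\pr(E;B_r)}{r^{n-1}} .
\]
\end{theorem}

Hence no monotonicity formula with a summable error holds in general convex domains. By Theorem \ref{thm:sard}, such behavior forces the densities of the minimizing cones in the tangent cone to fill an interval. It follows that (i) and (ii) hold in all convex domains of $\R^3$, with no rate on either $\Omega$ or the gap (Corollary \ref{cor:3d}).

To prove Theorem \ref{thm:convex} we must therefore violate Sard's theorem for the area functional. In Section \ref{sec:whitney} we build a convex cone with a connected family of stationary cones of non-constant density. The model is Whitney's example \cite{Wh}. The area is prescribed by inverting a Radon transform, an idea used for Zoll families in \cite{AMN}, inside a Nash-type iteration with random phases. In Section \ref{sec:drift} we make a minimal hypersurface drift along this family, and we construct a convex domain around it.

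Two questions remain open. Our $n_0$ is large, and we do not know what happens in convex domains for $4\le n<n_0$. Also, the blow-ups in our example are cones with different densities, so we do not decide whether (ii) alone can fail in a convex domain.

\section{Preliminaries}

We refer to \cite{Ma} for sets of finite perimeter and to \cite{GT} for elliptic estimates. We write $Df=\nu_f|Df|$. We say that $\Omega$ has the tangent cone $\Omega_0=\{x_n>\omega_0\}$ if $\omega(r\,\cdot)/r\to\omega_0$ locally uniformly as $r\to0$. A \emph{blow-up} of $E$ is an $L^1_{\rm loc}$ limit of $E/r_j$ with $r_j\to0$. The gap $\Psi_\Omega(E;B_r)$ is non-decreasing in $r$, and comparison with $E\setminus B_r$ gives
\begin{equation}\label{upper}
\pr(E;B_r)\le n|B_1|\,r^{n-1}+\Psi_\Omega(E;B_{2r}).
\end{equation}
The following compactness property is essentially contained in \cite{LV}.

\begin{lemma}\label{lem:cpt}
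Let $\Omega$ have a tangent cone $\Omega_0$, let $\Psi_\Omega(E;B_r)=o(r^{n-1})$, and let $r_j\to0$. Along a subsequence, $E_j=E/r_j$ converges to a minimizer $E_0$ of $P_{\Omega_0}$, and the measures $P_{\Omega/r_j}(E_j;\cdot)$ converge weakly-$*$ on $\R^n$ to $P_{\Omega_0}(E_0;\cdot)$.
\end{lemma}

\begin{proof}
By \eqref{upper} we may assume that $E_j\to E_0$ and that the measures converge to some $\mu$. Lower semicontinuity gives $\mu\ge P_{\Omega_0}(E_0;\cdot)$. Let $F\subset\Omega_0$ agree with $E_0$ outside $B_R$. Reflecting by $x\mapsto(x',2\omega_0(x')-x_n)$, we extend $F$ to a set $\tilde F$ of locally finite perimeter with $P(\tilde F;\de\Omega_0)=0$ (see \cite[Section 2]{LV}). For a.e.\ $r>R$, along a further subsequence, $\int_{\de B_r\cap\Omega/r_j}|\ch_{\tilde F}-\ch_{E_j}|\to0$. Replacing $E_j$ by $\tilde F\cap\Omega/r_j$ in $B_r$, we get $\mu(B_r)\le P_{\Omega_0}(F;B_r)$. The choice $F=E_0$ identifies $\mu$, and general $F$ gives minimality.
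\end{proof}

In Section \ref{sec:whitney} we use three classical results.

\emph{Assouad's embedding} \cite{As}. For every $k>1$ and all large $d$ there is $\gamma:[-1,1]^2\to\R^{d-1}$ with $\gamma(0)=0$ and
\begin{equation}\label{assouad}
C^{-1}|\sigma-\sigma'|\le|\gamma(\sigma)-\gamma(\sigma')|^k\le C|\sigma-\sigma'| .
\end{equation}

\emph{Radon inversion} \cite{He}. If $d\geq3$ is odd, $F\in C_c^\infty(\R^d)$, and $R(e,\varsigma)$ is a suitable dimensional constant times the integral of $F$ over $\{q\cdot e=\varsigma\}$, then
\begin{equation}\label{radon}
F(q)=\int_{\Sp^{d-1}}(\de_\varsigma^{d-1}R)(e,e\cdot q)\,de .
\end{equation}

\emph{A moment inequality.} Let $W$ be a function of finitely many independent random variables, and let $W^{(i)}$ be obtained by resampling the $i$-th one. Burkholder's inequality \cite{Bu} for the Doob martingale of $W$, followed by Minkowski's inequality, gives
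\begin{equation}\label{burk}
\|W-\EE W\|_{L^r}^2\le C_r\sum_i\|W-W^{(i)}\|_{L^r}^2\qquad(2\le r<\infty).
\end{equation}

\section{The dilation defect}

\begin{lemma}\label{lem:cone}
If $\int_0^1\beta(r)\,dr/r<\infty$, then $\Omega$ has a tangent cone.
\end{lemma}

\begin{proof}
Put $\omega_r=\omega(r\,\cdot)/r$. On the unit ball, $\omega_{sr}\le\omega_r+\beta(r)$ for $1\le s\le2$. Since $r\beta(r)$ is non-decreasing, iteration gives $\omega_{r_2}\le\omega_{r_1}+C\int_0^{2r_2}\beta\,dr/r$ for $r_1<r_2$. Hence $\limsup\omega_r\le\liminf\omega_r$ pointwise, and the $\omega_r$ are equi-Lipschitz.
\end{proof}

\begin{example}\rm
Let $\Omega$ satisfy the visibility property, and let $L=3(1+\Lip\omega)$. For $|x'|\le r$ and $1\le s\le2$, the segment from $-u(Lr)e_n$ to $(sx',\omega(sx'))$ passes weakly below $(x',\omega(x'))$. This means that $\omega(sx')-s\omega(x')\le(s-1)u(Lr)$. Thus $\beta(r)\le u(Lr)/r$, and \eqref{vis} may be replaced by $\int_0u(t)\,t^{-2}dt<\infty$.
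\end{example}

\begin{example}\rm
If $\omega_0$ is $1$-homogeneous and $|\omega-\omega_0|\le r\,m(r)$ on $\{|x'|\le r\}$, then $\beta(r)\le2m(r)+2m(2r)$. For instance, $\omega(x')=|x'|^2\sin(1/|x'|)$ has $\beta(r)\le Cr$, although it fails the visibility property \cite[Section 4]{LV}.
\end{example}

\section{Free-boundary monotonicity}

\begin{theorem}[Monotonicity inequality]\label{thm:mono}
There is $C=C(n)$ such that, for every Lipschitz epigraph $\Omega$ as above, every $f$ and every $r>0$,
\begin{align*}
r\,\Theta_f'(r)\ \ge\ &\frac{2c_n}{r^{n+1}}\int_{\Omega\cap B_r}\Big(1-\frac{|x|^2}{r^2}\Big)\langle x,\nu_f\rangle^2\,d|Df|\\
&-\frac C{r^{n-1}}\Big(\Psi_\Omega(f;B_{2r})+\beta(r)\,|Df|(\Omega\cap B_{2r})\Big).
\end{align*}
\end{theorem}

\begin{proof}
By scaling let $r=1$. We may assume $\beta:=\beta(1)\le1/4$, since otherwise the claim is trivial for large $C$. Put $\eta(s)=\frac12(1-s^2)_+^2$ and
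\[
T(x)=(1-\eta(|x|))^{\frac1{n-1}}x,\qquad S(x)=x+\beta\chi(x)e_n,
\]
where $\chi\in C_c^\infty(B_2;[0,1])$ equals $1$ on $B_1$ and $|\nabla\chi|\le2$. Both maps are $C^1$ diffeomorphisms. For $x\in B_1$ we have $T^{-1}x=sx\in B_1$ with $1\le s\le2$, and $T$ is the identity outside $B_1$. By \eqref{beta}, $S\circ T^{-1}$ maps $\Omega$ into $\Omega$. Thus $g=f\circ S\circ T^{-1}$ is a competitor for $f$ in $B_2$.

Write $s=|x|$ and $q=\frac{-s\eta'}{(n-1)(1-\eta)}\ge0$. The Jacobian of $T$ on the hyperplane $\nu^\perp$ is
\[
(1-\eta)\sqrt{(1+q)^2-(2q+q^2)\langle x/s,\nu\rangle^2}\ \le\ J(x,\nu):=1-\eta-\frac{s\eta'+(1-s^2)_+\langle x,\nu\rangle^2}{n-1}.
\]
The function $J$ is Lipschitz in $(x,\nu)$, and $S^{-1}$ is $C\beta$-close to the identity in $C^1$. By a change of variables,
\[
|Df|(\Omega\cap B_2)-\Psi_\Omega(f;B_2)\le|Dg|(\Omega\cap B_2)\le\int_{\Omega\cap B_2}\big(J(x,\nu_f)+C\beta\big)\,d|Df| .
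\]
Since $\Theta_f'(1)=-2c_n\int_\Omega((n-1)\eta+s\eta')\,d|Df|$, this is the claim.
\end{proof}

\section{Blow-up limits}

\begin{theorem}\label{thm:dini}
Assume \eqref{dini}. Then $\Omega$ has a tangent cone $\Omega_0$, and $\theta=\lim_{r\to0}r^{1-n}\pr(E;B_r)$ exists and is finite. Every sequence $r_j\to0$ has a subsequence along which $E/r_j$ converges, and every such limit is a cone of density $\theta$ that minimizes $P_{\Omega_0}$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:cone} provides $\Omega_0$, and \eqref{dini} implies $\Psi_\Omega(E;B_r)=o(r^{n-1})$. By \eqref{upper} and Theorem \ref{thm:mono}, $\Theta_E$ is bounded and $(\Theta_E')_-$ is summable near $0$. Hence $\Theta_E$ has a limit $\theta$.

By Lemma \ref{lem:cpt}, a blow-up $E_0$ is a minimizer with $\Theta_{E_0}\equiv\theta$. Theorem \ref{thm:mono} in $\Omega_0$, where $\beta\equiv0$, gives $x\cdot D\ch_{E_0}=0$ in $\Omega_0$. So $E_0$ is a cone, $P_{\Omega_0}(E_0;B_1)=\theta$ and $P_{\Omega_0}(E_0;\de B_1)=0$. Weak convergence now gives $r_j^{1-n}\pr(E;B_{r_j})\to\theta$.
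\end{proof}

For the almost-minimizers of \cite{LV} with $\pr(E;B_r)>0$ for all $r$, the density estimates proved there give $\theta>0$, so the cones are nontrivial.

\begin{proposition}\label{prop:sharp}
Let $n\ge3$, and let $m\geq0$ be non-decreasing with $m(0^+)=0$ and $\int_0^1m(r)\,dr/r=\infty$. There is a Lipschitz epigraph with $\beta\le m$ on $(0,1)$ containing a minimizer that has no density at $0$.
\end{proposition}

\begin{proof}
Let $a(r)=\sin\big(\frac12\int_r^1m(s/2)\,ds/s\big)$ for $r\le1$ and $a(r)=0$ for $r>1$. Put $\omega(x')=|x''|\,a(|x''|)$, where $x''=(x_2,\dots,x_{n-1})$. Then $\beta\le m$. The set $\Omega\cap\{x_1<0\}$ is calibrated by $e_1$. Since $ra'(r)\to0$, its density ratio differs by $o(1)$ from the volume of $\{x_n>a(r)|x''|\}$ in the unit ball of $\R^{n-1}$. This volume oscillates.
\end{proof}

The next argument is modelled on the use of Sard's property for asymptotic pseudo-trajectories \cite{Be}.

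\begin{theorem}\label{thm:sard}
Let $\Omega$ have a tangent cone $\Omega_0$, and let $\Psi_\Omega(E;B_r)=o(r^{n-1})$. Then either the conclusions of Theorem \ref{thm:dini} hold, or the densities of the minimizing cones in $\Omega_0$ contain an interval.
\end{theorem}

\begin{proof}
If $\Theta_E$ has a limit, we conclude as above. Otherwise let $\liminf\Theta_E<\theta<\theta'<\limsup\Theta_E$. Choose intervals $[r_j',r_j]$ with $r_j\to0$ on which $\Theta_E\ge\theta$, with $\Theta_E(r_j)=\theta$ and $\Theta_E(r_j')=\theta'$. Since $\beta\to0$, Theorem \ref{thm:mono} gives $r\Theta_E'\ge-o(1)$, and therefore $r_j'/r_j\to0$. A blow-up $E_0$ along $r_j$ thus satisfies $\Theta_{E_0}\ge\theta=\Theta_{E_0}(1)$ on $(0,1]$. By monotonicity $\Theta_{E_0}=\theta$ there. Any blow-up of $E_0$ is then a minimizing cone of density $\theta$.
\end{proof}

\begin{corollary}\label{cor:3d}
If $\Omega\subset\R^3$ is convex and $\Psi_\Omega(E;B_r)=o(r^2)$, the conclusions of Theorem \ref{thm:dini} hold.
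\end{corollary}

\begin{proof}
By \cite[Theorem 1.1 and Section 3]{LV2}, if a convex cone $\Omega_0\subset\R^3$ carries a nontrivial minimizing cone, then $\Omega_0$ is a half-space or a wedge, and the minimizer is bounded by a single plane that meets $\de\Omega_0$ orthogonally. So only finitely many densities occur.
\end{proof}

\section{A convex cone with a Whitney family of links}\label{sec:whitney}

From now on $k=1000$, the integer $d\ge2k+3$ is odd and so large that \eqref{assouad} holds, and $n=d+3$. We write points of $\R^n$ as $X=(x,y,\tau)$, with $x=(\bar x,z)\in\R^d\times\R$, and we put $Z=(x,y)$. All domains are invariant under $z\mapsto-z$ and under $(\bar x,y)\mapsto-(\bar x,y)$. A function is called \emph{odd} if it is invariant under the first map and changes sign under the second.

\subsection{Stationary links}
For $\lambda\in\R$ and an invariant function $g$ on $\Sp^{n-2}$, both small, set
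\[
\omega_{\lambda,g}(Z)=|Z|\big(\lambda+g(Z/|Z|)\big),\qquad K_{\lambda,g}=\Sp^{n-1}\cap\{\tau>\omega_{\lambda,g}(Z)\}.
\]
Let $\nn$ be the inner unit normal of $K_{\lambda,g}$. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. The map $(Z,\tau)\mapsto(Z,\tau+\chi(\tau/|Z|)\omega_{\lambda,g}(Z))$ induces a diffeomorphism of the upper hemisphere onto $K_{\lambda,g}$.

Let $U$ be a small odd function on $\Sp_+=\{|(x,\tau)|=1,\ \tau\ge0\}$, extended $0$-homogeneously. We denote by $S[U]$ and $S^-[U]$ the images under this diffeomorphism of the links of $\{y=|(x,\tau)|U\}$ and $\{y<|(x,\tau)|U\}$. For $1\le j\le d$ let $\chi_j=x_j\chi_0(\tau)$ on $\Sp^{n-1}$. Here $\chi_0\ge0$ is smooth, supported where $\tau>2|Z|$, and normalized by $\int_{\Sp_+}x_j\chi_j=1$.

Given $P=(p,\lambda)\in\R^d\times\R$, we look for $U$ and $\mu\in\R^d$ such that $S=S[U]$ satisfies
\begin{equation}\label{link}
H_S=\sum_j\mu_j\chi_j,\qquad S\perp\de K_{\lambda,g},\qquad\int_{S^-[U]}\chi_j=p_j .
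\end{equation}
Here $H_S$ is the mean curvature in the direction of the normal $\nu$ that points to increasing $y$.

At $(P,g)=0$ the linearized operator is $\Delta+n-2$ on $\Sp_+$ with Neumann conditions. Its odd kernel is spanned by $x_1,\dots,x_d$, and the constraints remove it. By the implicit function theorem, \eqref{link} has a unique small solution $U_P$. The map $(P,g)\mapsto(U_P,\mu)$, from a small ball of $\R^{d+1}\times C^{40}$ to $C^{10,1/2}\times\R^d$, has bounded derivatives up to order $20$.

Let $A_g(P)$ be the area of $S_P=S[U_P]$. Then $\nabla_pA_g=-\mu$. For $g=0$ the $S_P$ are rotations of one another, so $A_0$ does not depend on $p$.

We use the coordinates $\theta=x/|x|=(\bar\theta,\theta_z)\in\Sp^d$ and $s=y/|x|$ for $Z/|Z|$. In these coordinates $\de S_P$ is a graph $s=u_P(\theta)$, and $\nabla_pu_P$ is as close to $\bar\theta$ in $C^2$ as we wish.

Let $L=\Delta_S+(\text{potential})$ be the linearization of $H_S-\sum\mu_j\chi_j$ under normal variations. Let $B=\de_\nn+(\text{potential})$ be the linearization of the slope $e$, where $\nn+e\nu$ is the direction of the inner conormal of $S$. For odd data, the problem
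\begin{equation}\label{bordered}
L\phi-F\in\operatorname{span}\{\chi_j\},\qquad B\phi=-G,\qquad\int_S\phi\chi_j=0
\end{equation}
has a unique odd solution, and $\|\phi\|_\infty\le C(\|F\|_\infty+\|G\|_\infty)$. For $F=0$ we write $TG=\phi|_{\de S}$. The operator $T$ is symmetric and bounded on $L^2(\de S)$.

\begin{lemma}\label{lem:var}
Suppose that $g$ vanishes for $\theta$ in an open set $O\subset\Sp^d$, and that the invariant functions $h,h'$ are supported over $O$. The derivatives of $A_g(P)$ with respect to $g$ satisfy
\begin{align}
DA[h]&=\int_{\Sp^d}h(\theta,u_P(\theta))\,J_P(\theta)\,d\theta,\label{first}\\
D^2A[h,h']&=-\int_{\de S}G\,TG'+O\big(\|h\|_2\|h'\|_2+\|h\|_1\|TG'\|_\infty+\|h'\|_1\|TG\|_\infty\big).\label{second}
\end{align}
Here $J_P$ is a smooth function of $(\theta,\lambda,u_P,\nabla u_P)$ close to $-1$, $G=\de_\nu h/(1+\lambda^2)$, $G'=\de_\nu h'/(1+\lambda^2)$, and the norms are taken on $\de S$. In particular $|D^2A[h,h']|\le C\|h\|_{C^1}\|h'\|_{C^1}$.
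\end{lemma}

\begin{proof}
Over $O$, the boundary $\de K$ is a sphere of constant latitude. The variation $h$ moves it along the meridians with inner normal speed $V=h/(1+\lambda^2)$. By \eqref{link}, $DA[h]=-\int_{\de S}V$, which is \eqref{first}.

Now vary in the direction $h'$, and let $\phi'$ be the normal speed of $S$. Differentiating \eqref{link}, we see that $\phi'$ solves \eqref{bordered} with $F=0$ and boundary datum $G'+O(|h'|)$. The boundary $\de S$ moves with velocity $\phi'\nu+V'\nn$, so its area element changes at the rate $O(|\phi'|+|h'|)$. Along this motion $V$ changes at the rate $\phi'G+O(|h||h'|)$. No term $h\nabla h'$ occurs, because $\nabla g=0$ over $O$. Inserting $\phi'=TG'+T(O(|h'|))$ and using the symmetry of $T$, we get \eqref{second}.
\end{proof}

\subsection{The iteration}
Fix small numbers $\lambda_0>0$ and $p_*>0$, depending only on $n$, and let $0<\rho_0\ll\lambda_0$. Define
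\[
\sigma(t)=\rho_0^k\,(\sin\log t,\ t^{-1/100}),\qquad\cS=\overline{\{\sigma(t):t\ge1\}},\qquad\lambda(\sigma)=\lambda_0+\sigma_2 .
\]

\begin{theorem}\label{thm:whitney}
If $\rho_0$ is small enough, there exist an invariant $g$ with $\|g\|_{C^{40}}\le\rho_0$, a map $\Gamma:\cS\to\R^d$ that is H\"older with exponent $\frac1{k+1}$ and satisfies $|\Gamma|\le C\rho_0$, and a Lipschitz function $a:\cS\to\R$, with the following properties. We have $a(\rho_0^k,0)\ne a(-\rho_0^k,0)$, and
\begin{equation}\label{flat}
|A_g(p,\lambda(\sigma))-a(\sigma)|\le C|p-\Gamma(\sigma)|^{k-4}
\end{equation}
whenever $\sigma\in\cS$ and $|p-\Gamma(\sigma)|$ is sufficiently small.
\end{theorem}

In particular, the links with parameters $(\Gamma(\sigma),\lambda_0)$, $\sigma_2=0$, are minimal and form a connected family with non-constant area.

We choose a small $\epsilon>0$ depending on $k,d$, then an integer $M\ge(2k+1)/\epsilon$, and finally $\rho_0$. Put $\rho_{l+1}=\rho_l^{1+\epsilon}$ and $O_l=\{\theta:\frac1{l+3}<|\theta_z|<\frac1{l+2}\}$. Write $p=(p',p_d)$. We construct smooth functions $g_l$ and $Y_l:\R^{d-1}\to\R$, and Lipschitz functions $a_l$ on $\cS$, such that:
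\begin{itemize}
\item[(H1)] $g_{l+1}-g_l$ is supported over $O_l$, and $\|g_{l+1}-g_l\|_{C^j}\le\rho_{l+1}^{k/2-1-j}$ for $j\le M+40$;
\item[(H2)] $|\nabla^j(Y_{l+1}-Y_l)|\le C_j\rho_{l+1}^{1-j}$ for $j\ge0$;
\item[(H3)] $|a_{l+1}-a_l|\le\rho_{l+1}^{k-3}$ and $\Lip(a_{l+1}-a_l)\le\rho_{l+1}$;
\item[(H4)] $|A_{g_l}(p,\lambda(\sigma))-a_l(\sigma)|\le C_*\rho_l^k$ for all $\sigma\in\cS$ and all $p$ in
\[
\cU_l(\sigma)=\{|p'-\gamma(\sigma)|\le\rho_l,\ |p_d-Y_l(p')|\le\rho_l\}.
\]
\end{itemize}
Here $C_*=C_*(k,d)\geq1$. We start from $g_0=0$, $Y_0=0$ and $a_0(\sigma)=A_0(0,\lambda(\sigma))+\sigma_1$.

Suppose that level $l$ has been built, and write $\rho=\rho_{l+1}$ and $A=A_{g_l}$. \emph{The notation $b\lesssim b'$ means $b\le\rho^{-C\epsilon}b'$ with $C=C(k,d)$.} For small $\rho_0$ it absorbs, uniformly in $l$, any constant and any fixed power of $l+1$ or of $\log(1/\rho)$. Also $\rho_l^k\lesssim\rho^k$. Only boundedly many derivatives, depending on $M$, will ever be used.

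\medskip\noindent\emph{Regularity of the links.} By (H1), $\|g_l\|_{C^j}\le\rho_l^{-(j-40)_+}$. Hence, for $2\le j\le M$, the $j$-th derivative of the map \eqref{link} on $C^{2,1/2}$ is $O(\rho_l^{1-j})$. Differentiating \eqref{link} repeatedly, we get $\|\nabla_p^jU_P\|_{C^{2,1/2}}+|\nabla_p^j\mu|\le C_j\rho_l^{1-j}$. So $|\nabla_p^MA|\le C_M\rho_l^{-M}$.

Let $\tilde A$ be the convolution of $A$ in $p$, at scale $\rho$, with a kernel of integral $1$ that is supported in the unit ball and has vanishing moments of orders $1,\dots,M-1$. Then
\begin{equation}\label{moll}
|\tilde A-A|\le C_M(\rho/\rho_l)^M\le\rho^k .
\end{equation}

Let $\varphi(\theta_z)$ be an even cut-off function of integral $1$, supported in the middle halves of the two intervals that define $O_l$. Since $g_l$ vanishes over $O_l$, local Schauder estimates give
\begin{equation}\label{shell}
|\nabla^jU_P|+|\nabla^j\de_PU_P|\le C_j(l+1)^{C_j}\lesssim1
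\end{equation}
within distance $c(l+1)^{-2}$ of the part of $\de\Sp_+$ where $\varphi\ne0$. This is the reason for using a new set $O_l$ at each step.

\medskip\noindent\emph{Cells.} Choose a maximal $\rho$-separated family of points $q_Q=\gamma(\sigma_Q)$ in $\gamma(\cS)$. We call the indices $Q$ cells, and we put
\[
p_Q=(q_Q,Y_l(q_Q)),\qquad\lambda_Q=\lambda(\sigma_Q),\qquad P_Q=(p_Q,\lambda_Q),\qquad D_Q=|p-p_Q|+\rho .
\]
Outside the strip $\{\sigma_2\le\rho^k\}$, the set $\cS$ consists of $O(\log(1/\rho))$ arcs, each monotone in both coordinates. With \eqref{assouad} this gives, for every $p$,
\begin{equation}\label{count}
\#\{Q:D_Q\le D\}\lesssim(D/\rho)^k .
\end{equation}
We call $P$ \emph{admissible} if $|p|\le p_*$ and $|\lambda-\lambda_Q|\le D_Q^2$ for all $Q$. By \eqref{assouad}, $(p,\lambda(\sigma))$ is admissible whenever
\begin{equation}\label{adm}
|p|\le p_*\qquad\text{and}\qquad|p'-\gamma(\sigma)|\le\dist(p',\gamma(\cS))+\rho .
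\end{equation}

\medskip\noindent\emph{The random correction.} Take cut-off functions $\eta_Q,\zeta_Q$ of $p'$, with values in $[0,1]$ and $j$-th derivatives $O(\rho^{-j})$, as follows. The function $\eta_Q$ is supported in $B_{3\rho}(q_Q)$, and $\sum\eta_Q=1$ within distance $\rho$ of $\gamma(\cS)$. The function $\zeta_Q$ equals $1$ on $B_{4\rho}(q_Q)$ and is supported in $B_{5\rho}(q_Q)$. Let $\xi_Q$ be independent and uniform on $[0,1]$, and set
\[
\vartheta=\sum_Q\xi_Q\zeta_Q\in[0,C_1],\qquad Y_{l+1}=Y_l+4\rho\,\vartheta,\qquad\upsilon=\frac{p_d-Y_l(p')}{4\rho}.
\]
Then (H2) holds. Fix $b_1\in C_c^\infty(\R)$ equal to $1$ on $[-1,C_1+1]$. Fix also a smooth $1$-periodic function $b_2$ of mean zero that equals $1$ on $[-\frac14,\frac14]$. Define
\[
F_Q(p)=\eta_Q(p')\,b_1(\upsilon)\,b_2(\upsilon-\vartheta(p'))\,\big(a_l(\sigma_Q)-\tilde A(p,\lambda_Q)\big).
\]
On $\spt F_Q$ we have $|p-p_Q|\le C(l+1)\rho$, so the $\rho$-neighborhood of $\spt F_Q$ lies in $\cU_l(\sigma_Q)$. Hence (H4) gives $|\nabla^jF_Q|\lesssim\rho^{k-j}$. Averaging over $\xi_Q$ shows that $\EE F_Q=0$. Moreover, $F_Q$ depends only on the boundedly many $\xi_{Q'}$ with $|q_Q-q_{Q'}|\le8\rho$.

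On $\cU_{l+1}(\sigma)$ both $b_1$ and $b_2$ equal $1$, and $|\sigma-\sigma_Q|\le C\rho^k$ whenever $\eta_Q\neq0$. By \eqref{moll} and the Lipschitz bounds for $a_l$ and $A$,
\begin{equation}\label{corrected}
\Big|A(p,\lambda(\sigma))+\sum_QF_Q(p)-a_l(\sigma)\Big|\le C(k,d)\,\rho^k\qquad\text{on }\cU_{l+1}(\sigma).
\end{equation}

\begin{proposition}\label{prop:key}
For some outcome of the $\xi_Q$ there is a smooth invariant function $h$ such that $g_{l+1}=g_l+h$ satisfies \textup{(H1)} and the error $\cE(P)=A_{g_{l+1}}(P)-A(P)-\sum_QF_Q(p)$ has the following properties. For all admissible $P$ and $P_1$,
\begin{equation}\label{errors}
|\cE(P)|\le\rho^{k-3},\qquad\text{and}\qquad|\cE(P)-\cE(P_1)|\le\rho^k\quad\text{if }|P-P_1|\le\rho^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:whitney}, given Proposition \ref{prop:key}]
Let $\cE_l(\sigma)$ be the value of $\cE$ at $p=(\gamma(\sigma),Y_l(\gamma(\sigma)))$, $\lambda=\lambda(\sigma)$. Use the second bound in \eqref{errors} if $|\sigma-\sigma'|\le2\rho^{k-4}$, and the first otherwise. This gives
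\[
|\cE_l(\sigma)-\cE_l(\sigma')|\le\rho^k+\rho|\sigma-\sigma'| .
\]
So $\inf_{\sigma'}(\cE_l(\sigma')+\rho|\sigma-\sigma'|)$ is $\rho$-Lipschitz and lies within $\rho^k$ of $\cE_l(\sigma)$. We add this function to $a_l$ to define $a_{l+1}$. Then (H3) holds, and \eqref{corrected} and \eqref{errors} give (H4) with $C_*=C(k,d)+2$. This closes the induction.

Let $g,Y,a$ be the limits, and put $\Gamma(\sigma)=(\gamma(\sigma),Y(\gamma(\sigma)))$. For every $l$, (H2) gives $|Y(p')-Y(q')|\le Cl|p'-q'|+C\rho_{l+1}$, and the H\"older bound follows. Since $\Lip(a-a_0)<1$, we have $a(\rho_0^k,0)>a(-\rho_0^k,0)$.

Finally, let $r=|p-\Gamma(\sigma)|$ and choose $l$ with $\rho_{l+2}<r\le\rho_{l+1}$. Then $p\in\cU_l(\sigma)$. Let $\gamma(\hat\sigma)$ be a point of $\gamma(\cS)$ nearest to $p'$, so that $|\sigma-\hat\sigma|\le Cr^k$. By \eqref{adm}, $(p,\lambda(\hat\sigma))$ is admissible at all levels. Hence $|A_g-A_{g_l}|\le C\rho_{l+1}^{k-3}$ at this point. Together with (H3), (H4) and the Lipschitz bound in $\lambda$, this bounds the left side of \eqref{flat} by $C\rho_l^{k-3}\le Cr^{k-4}$.
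\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

\emph{Step 1: definition of $h$.} Let $u_Q$ and $m_Q$ be the values of $u_P$ and $\nabla_pu_P$ at $P=P_Q$. Since $m_Q$ is $C^1$-close to $\bar\theta$, the map $\theta\mapsto(m_Q/|m_Q|,\theta_z)$ is a diffeomorphism of $\{|\theta_z|<\frac12\}$ onto $\Sp^{d-1}\times(-\frac12,\frac12)$. Let $j_Q$ be its Jacobian, and let $R_Q$ be associated with $F_Q(p_Q+\cdot)$ as in \eqref{radon}. Put $h=\sum_Qh_Q$, where
\[
h_Q(\theta,s)=\frac{\varphi(\theta_z)\,j_Q(\theta)}{J_{P_Q}(\theta)}\,(\de_\varsigma^{d-1}R_Q)\Big(\frac{m_Q(\theta)}{|m_Q(\theta)|},\frac{s-u_Q(\theta)}{|m_Q(\theta)|}\Big).
\]
The function $h_Q$ is invariant, because $R_Q$ is even and $d$ is odd. It depends linearly on $F_Q$, so $\EE h_Q=0$. By \eqref{shell},
\begin{equation}\label{profile}
h_Q=(\de_\varsigma^{d-1}H_Q)\Big(\theta,\frac{s-u_Q(\theta)}\rho\Big),
\end{equation}
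where $H_Q(\theta,\varsigma)$ is supported in $|\varsigma|\lesssim1$ and has derivatives $\lesssim\rho^k$.

\medskip\emph{Step 2: random sums.} Let $W_Q$ be a deterministic linear function of $h_Q$, and let $W_{QQ'}$ be a deterministic bilinear function of $(h_Q,h_{Q'})$. Then
\begin{equation}\label{moments}
\Big\|\sum W_Q\Big\|_{L^r}^2\le C_r\sum\|W_Q\|_{L^\infty}^2,\qquad\Big\|\sum(W_{QQ'}-\EE W_{QQ'})\Big\|_{L^r}^2\le C_r\sum\|W_{QQ'}\|_{L^\infty}^2 .
\end{equation}
The first bound follows from \eqref{burk}, since each variable affects boundedly many cells. For the second, resampling one variable changes only the terms in which $Q$ or $Q'$ lies in a bounded set of cells. Fix such a $Q$ and condition on the variables that determine $h_Q$. All but boundedly many of the $W_{QQ'}$ are then centered, and the first argument applies to their sum over $Q'$.

For large $r$, Chebyshev's inequality turns \eqref{moments} into bounds $\lesssim$ that fail with probability at most any prescribed power of $\rho$. We shall impose only $\rho^{-C(k,d)}$ such bounds, so some outcome satisfies all of them. Supremum norms are controlled on nets of mesh $\rho^{k+2}$. In particular, \eqref{count} and \eqref{profile} give
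\begin{equation}\label{hsize}
\|h\|_{C^j}\lesssim\rho^{k/2-j}\qquad(j\le M+40).
\end{equation}
This proves (H1). Taylor's formula in $C^{40}$ now gives
\begin{equation}\label{taylor}
\cE(P)=\sum_Q\big(DA[h_Q]-F_Q(p)\big)+\tfrac12D^2A[h,h]+O(\rho^{k+1}).
\end{equation}

\medskip\emph{Step 3: the linear term.} Put $\Phi_Q=u_P-u_Q$. If $D_Q\ge20\rho$ and $|\lambda-\lambda_Q|\le2D_Q^2$, then
\begin{equation}\label{close}
\|\Phi_Q-(p-p_Q)\cdot\bar\theta\|_{C^2}\le D_Q/20 .
\end{equation}
A linear function $\ell=q\cdot\bar\theta$ on $\Sp^d$ satisfies $\ell^2+|\nabla\ell|^2=|q|^2$. Hence, using also \eqref{shell}, near $\spt\varphi$ we have
\begin{equation}\label{phase}
\|\Phi_Q/D_Q\|_{C^j}\lesssim1,\qquad\qquad|\nabla\Phi_Q|\ge D_Q/2\quad\text{where }|\Phi_Q|\le D_Q/4 .
\end{equation}

Let $P$ be admissible. In \eqref{first} for $h_Q$, replace $u_P$ by $u_Q+m_Q\cdot(p-p_Q)$ and $J_P$ by $J_{P_Q}$. By \eqref{radon} the result is exactly $F_Q(p)$. Therefore
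\[
|DA[h_Q]-F_Q(p)|\lesssim\rho^k\,D_Q^2/\rho .
\]
We use this when $D_Q/\rho\le\rho^{-1/(2k+4)}$. For the other cells $F_Q(p)=0$. There we integrate by parts $d-1$ times in \eqref{first}, using \eqref{profile}, \eqref{phase} and the identity
\begin{equation}\label{ibp}
(\de_\varsigma H)(\theta,\Phi/\rho)=\rho\,\frac{\nabla\Phi}{|\nabla\Phi|^2}\cdot\Big(\nabla\big[H(\theta,\Phi/\rho)\big]-(\nabla_\theta H)(\theta,\Phi/\rho)\Big).
\end{equation}
This gives $|DA[h_Q]|\lesssim\rho^k(\rho/D_Q)^{d-1}$. Summing dyadically with \eqref{count} and $d\ge2k+3$, we get, for every outcome,
\begin{equation}\label{linear}
\sum_Q|DA[h_Q]-F_Q(p)|\lesssim\rho^{k+1/2}.
\end{equation}

By Lemma \ref{lem:var} and \eqref{hsize}, $|D^2A[h,h]|\lesssim\rho^{k-2}$. So the first bound in \eqref{errors} holds. For the second it suffices to show, for fixed admissible $P,P_1$ with $|P-P_1|\le2\rho^{1/2}$, that with high probability
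\begin{equation}\label{goal}
|D^2A(P)[h,h]-D^2A(P_1)[h,h]|\lesssim\rho^{k+1/3}.
\end{equation}
Indeed, $D^2A(P)[h,h]$ is $C$-Lipschitz in $P$ by \eqref{hsize}. So we only need \eqref{goal} on a $\rho^{k+2}$-net of the admissible set.

\medskip\emph{Step 4: the entries of the quadratic term.} Let $\delta=\rho^{6/k}$. There are $\lesssim\rho^{6-k}$ cells with $D_Q<\delta$ at $P$. By \eqref{moments}, the sum of the corresponding $h_Q$ has $C^1$ norm $\lesssim\rho^{k/2+2}$. By Lemma \ref{lem:var} and \eqref{hsize}, removing these cells changes the terms in \eqref{goal} by $\lesssim\rho^{k+1}$. We discard them.

For the remaining cells, \eqref{close} and \eqref{phase} hold on the whole segment $[P,P_1]$, with $D_Q\ge\delta/2$. On $\de S$, the function $h_Q$ is supported in a band $\cB_Q\subset\spt\varphi$ where $|\Phi_Q|\lesssim\rho$, and $|\cB_Q|\lesssim\rho/\delta$. The function $G_Q$ associated with $h_Q$ in Lemma \ref{lem:var} has the form
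\[
G_Q=\rho^{-1}(\de_\varsigma^{d-1}\tilde H_Q)(P,\theta,\Phi_Q/\rho),
\]
where $\tilde H_Q$ and $\de_P\tilde H_Q$ obey the same bounds as $H_Q$.

To compute $TG_Q$ we use the usual boundary layer expansion. Let $b$ be supported in $\spt\varphi$, let $\Phi$ be real with $|\nabla\Phi|\ge c$ on $\spt b$, and let both have derivatives $\lesssim1$. With $\mathsf t$ the distance from $\de S$ and $|\Lambda|\geq1$, put
\[
\tilde\phi=\sum_{j=1}^3|\Lambda|^{-j}\,b^{(j)}(\theta,|\Lambda|\mathsf t)\,e^{i\Lambda\Phi-|\Lambda||\nabla\Phi|\mathsf t},\qquad b^{(1)}=\frac b{|\nabla\Phi|},
\]
where the gradient is that of $\de S$. The $b^{(j)}$ are polynomials in their second argument. They are found successively by solving $w''-|\nabla\Phi|^2w=\text{(polynomial)}\cdot e^{-|\nabla\Phi|\,\cdot}$ on a half-line, with $w'(0)$ prescribed. We cut $\tilde\phi$ off at distance $c(l+1)^{-2}$ from $\de S$, so that it vanishes on the supports of the $\chi_j$. By \eqref{shell},
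\[
|L\tilde\phi|+|B\tilde\phi+be^{i\Lambda\Phi}|+\Big|\tilde\phi|_{\de S}-\frac{be^{i\Lambda\Phi}}{|\Lambda||\nabla\Phi|}\Big|\lesssim\Lambda^{-2}.
\]
For $|\Lambda|<1$ the same bound holds with $\tilde\phi=0$.

Now expand $\tilde H_Q$ by the Fourier transform in $\varsigma$, with dual variable $\xi$. Insert a cut-off $\chi_Q$, a function of $\Phi_Q/D_Q$ that equals $1$ for $|\Phi_Q|\le D_Q/8$ and $0$ for $|\Phi_Q|\ge D_Q/4$. Apply the expansion with $\Phi=\Phi_Q/D_Q$ and $\Lambda=\xi D_Q/\rho$, integrate in $\xi$, and take the odd part. The supremum estimate for \eqref{bordered} gives
\[
|TG_Q-w_Q|\lesssim\rho^{k+1}\delta^{-2},\qquad w_Q:=\frac{\chi_Q}{|\nabla\Phi_Q|}\big(|\de_\varsigma|^{-1}\de_\varsigma^{d-1}\tilde H_Q\big)(P,\theta,\Phi_Q/\rho).
\]
Moreover $|w_Q|\lesssim\rho^k\delta^{-1}(1+\Phi_Q^2/\rho^2)^{-1}$. Inserting this into \eqref{second}, we find, for every outcome,
\begin{equation}\label{entries}
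|D^2A[h_Q,h_{Q'}]+I_{QQ'}|\lesssim\rho^{2k+1}\delta^{-3},\qquad I_{QQ'}:=\int_{\de S}G_Q\,w_{Q'},\qquad|I_{QQ'}|\lesssim\rho^{2k}\delta^{-2}.
\end{equation}

\medskip\emph{Step 5: the fluctuation.} We claim that, for each $Q$,
\begin{equation}\label{bands}
\sum_{Q'}\int_{\cB_Q}\frac{d\theta}{1+\Phi_{Q'}^2/\rho^2}\lesssim\rho^{2-k}\delta^{-4}.
\end{equation}
Let $\pi$ be the projection of $T_\theta\Sp^d$ onto $\nabla\Phi_Q(\theta)^\perp$. We split the pairs $(Q',\theta)$ into three classes.

If $|\Phi_{Q'}|>\delta$, the integrand is at most $\rho^2/\delta^2$, which is acceptable by \eqref{count}.

If $|\pi\nabla\Phi_{Q'}|>\delta$, the map $(\Phi_Q/D_Q,\Phi_{Q'})$ has Jacobian at least $c\delta$, and it is bounded in $C^2$. We cover this set by $C\delta^{-d}$ balls of radius $c'\delta$, and use the two functions as coordinates in each ball. Each ball contributes $\lesssim\delta^{d-2}\cdot\delta^{-1}\cdot(\rho/\delta)\cdot\rho$. So each $Q'$ contributes $\lesssim\rho^2\delta^{-4}$.

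Finally, fix $\theta$, and let $Q',Q''$ both satisfy $|\Phi|\le\delta$ and $|\pi\nabla\Phi|\le\delta$ at $\theta$. Put $q=p_{Q'}-p_{Q''}$. As in \eqref{close}, $u_{Q'}-u_{Q''}$ is $|q|/20$-close to $q\cdot\bar\theta$ in $C^1$. Hence the component of $(q,0)\in\R^{d+1}$ orthogonal to $\nabla\Phi_Q(\theta)$ has length at most $4\delta+|q|/10$. The centers of all such cells therefore lie in $C/\delta$ balls of radius $C\delta$. By \eqref{count} there are $\lesssim\rho^{6-k}/\delta$ of them. This proves \eqref{bands}.

By \eqref{bands}, $\sum_{Q'}\|I_{QQ'}\|_{L^\infty}\lesssim\rho^{k+1}\delta^{-5}$. Together with \eqref{entries} and \eqref{count}, this gives
\[
\sum_{Q,Q'}\|D^2A[h_Q,h_{Q'}]\|_{L^\infty}^2\lesssim\rho^{2k+1}\delta^{-7}.
\]
By \eqref{moments}, each of the two terms in \eqref{goal} differs from its mean by $\lesssim\rho^{k+1/2}\delta^{-4}\le\rho^{k+1/3}$, with high probability.

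\medskip\emph{Step 6: the mean.} Only the $\lesssim\rho^{-k}$ pairs with $|q_Q-q_{Q'}|\le16\rho$ contribute to the mean. For such a pair, $(\Phi_Q-\Phi_{Q'})/\rho=(u_{Q'}-u_Q)/\rho$ does not depend on $P$ and has derivatives $\lesssim1$. Also $\chi_{Q'}=1$ on $\cB_Q$. Thus
\[
I_{QQ'}=\rho^{-1}\int_{\Sp^d}\hat H(P,\theta,\Phi_Q/\rho)\,d\theta,
\]
where $\hat H$ is supported in $|\varsigma|\lesssim1$, and $\hat H$ and its first derivatives are $\lesssim\rho^{2k}\delta^{-2}$. Differentiate in $P$, and apply \eqref{ibp} once to the term $\rho^{-1}\de_Pu_P\,\de_\varsigma\hat H$. Since $|\cB_Q|\lesssim\rho/\delta$, we obtain $|\de_PI_{QQ'}|\lesssim\rho^{2k}\delta^{-4}$ on $[P,P_1]$. By \eqref{entries}, the two means differ by $\lesssim\rho^{k+1/2}\delta^{-4}$.

This proves \eqref{goal}. For small $\epsilon$, the estimates \eqref{taylor}, \eqref{linear} and \eqref{goal} give \eqref{errors}. \qed

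\section{A convex domain without density}\label{sec:drift}

Fix $g,\Gamma,a$ as in Theorem \ref{thm:whitney}. In this section $c_0,C_0$ depend only on $n$, while $c,C$ may also depend on $\lambda_0$ and $\rho_0$. We write $X=e^{-t}\zeta$ with $|\zeta|=1$, and we consider $t\ge t_0$ with $t_0$ large. Put
\[
v=t^{-0.43},\qquad\varepsilon=t^{-0.53},\qquad\lambda(t)=\lambda(\sigma(t)),\qquad\text{so that}\quad\dot\lambda=-c\,t^{-1.01}.
\]
Let $p(t)$ be the average of $\Gamma(\sigma(t+s/v))$ against a fixed smooth bump function of $s\in(-1,1)$, and let $P(t)=(p(t),\lambda(t))$. Then
\[
|p^{(j)}|\le C_jv^j,\qquad|p(t)-\Gamma(\sigma(t))|\le Ct^{-0.57/(k+1)} .
\]
Let $r=|p-\Gamma(\sigma)|$. Interpolating between \eqref{flat} and the $C^{20}$ bound for $A_g$, on a ball of radius $r^{(k-4)/20}$, gives $|\nabla_pA_g(p,\lambda(\sigma))|\le Cr^{0.95(k-4)}$. Therefore
\begin{equation}\label{mu}
|\mu(P(t))|\le C\varepsilon,\qquad A_g(P(t))-a(\sigma(t))\to0 .
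\end{equation}
The $t$-derivatives of $\mu(P(t))$ of orders $2,3,4$ are $O(v^2)$, and $v^2\le\varepsilon$. By interpolation, the first derivative is $O(\varepsilon)$ as well.

\subsection{A drifting minimal hypersurface}
Consider a family $S_t=S[U(t,\cdot)]\subset\overline{K_{\lambda(t),g}}$, and parametrize $\de S_t$ by $\zeta(t,\theta)$. Let $\nu$ be the unit normal of $\de S_t$ in $\de K_{\lambda(t),g}$. Put $w=\de_t\zeta\cdot\nu$ and $V=\de_t\zeta\cdot\nn$.

\begin{lemma}\label{lem:drift}
There is such a family, with $U(t,\cdot)-U_{P(t)}=O(v)$ in $C^4$ norm in all variables, for which $\Sigma=\bigcup_{t\ge t_0}e^{-t}S_t$ is minimal. It satisfies $|\de_t^j\nabla_\theta^i\zeta|\le Cv^j$ for $i+j\le3$. The inner conormal of $\Sigma$ at $e^{-t}\zeta$ has the direction of
\begin{equation}\label{conormal}
N=\nn+e\nu-\kappa\zeta,\qquad\kappa=-V-ew,\qquad e=-\alpha w+O(\varepsilon)\ \text{ in }C^1,
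\end{equation}
where $\alpha=\alpha(P(t),\theta)\ge c_0$ and $\alpha(P,\theta)$ is bounded in $C^2$. In particular
\begin{equation}\label{kappa}
c\,t^{-1.01}\le\kappa\le Cv^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_j$ be the normal speed of $S_P$ with respect to $p_j$. Then $L\psi_j\in\operatorname{span}\{\chi_i\}$, $B\psi_j=0$ and $\int\psi_j\chi_i=\delta_{ij}$. We choose $\alpha$ on $\de S_P$ so that
\begin{equation}\label{gram}
\int_{\de S_P}\alpha\,\psi_i\psi_j=(n-1)\int_{S_P}\psi_i\psi_j\qquad(1\le i,j\le d).
\end{equation}
At $(P,g)=0$ we have $\psi_j=x_j$, and a positive constant $\alpha_0$ works. The products $x_ix_j$, $i\le j$, are linearly independent on $\Sp^d$. So in general we can take $\alpha=\alpha_0+\sum\alpha_{ij}\psi_i\psi_j$ with small coefficients.

Solve \eqref{bordered} with $F=(n-1)\psi_i$ and $G=\alpha\psi_i$, and call the solution $\phi_i$. Green's formula against $\psi_j$, together with \eqref{gram}, shows that the components along the $\chi_j$ vanish. Thus
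\[
L\phi_i=(n-1)\psi_i,\qquad B\phi_i=-\alpha\psi_i .
\]
Let $W_i(P)$ be the variation of $U_P$ with normal component $\phi_i$, and put
\[
U^0=U_{P(t)}+\sum_i\dot p_i\,W_i(P(t)).
\]

The links $S_t$ defined by $U^0$ have normal speed $\psi=\sum\dot p_i\psi_i+O(v^2)$. The Euclidean metric is $e^{-2t}$ times the product metric on $\R\times\Sp^{n-1}$. Hence the mean curvature of the corresponding hypersurface satisfies
\[
|X|H=H_{S_t}-(n-1)\psi+O(v^2)=\sum_j\mu_j\chi_j+\sum_i\dot p_i\big(L\phi_i-(n-1)\psi_i\big)+O(v^2)=O(\varepsilon).
\]
This holds in $C^{2,1/2}$ on unit intervals of $t$.

We extend $U^0$ and $\lambda$ to all $t\in\R$, keeping them small, and we cut off this error for $t\le t_0$. The linearization of $|X|H$ is a small perturbation of
\[
\de_t^2-(n-1)\de_t+\Delta_{\Sp_+}+n-2 .
\]
On odd functions that vanish on $\de\Sp_+$, the first eigenvalue of $-\Delta_{\Sp_+}$ is $2(n-1)>n-2$. So the Dirichlet Green's function of this operator on $\R\times\Sp_+$ decays exponentially in both directions. The operator is therefore an isomorphism $C^{4,1/2}\to C^{2,1/2}$ on such functions, also with the slowly varying weight $\varepsilon(\max(t,t_0))$, uniformly in $t_0$. The contraction principle gives $U=U^0+O(\varepsilon)$, equal to $U^0$ on $\de\Sp_+$, for which $\Sigma$ is minimal when $t\ge t_0$. The bounds on $\zeta$ follow from the formula for $U^0$.

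The conormal of $S_t$ has the direction $\nn+e_S\nu$, where
\[
e_S=\sum\dot p_iB\phi_i+O(\varepsilon)=-\alpha w+O(\varepsilon).
\]
To obtain the conormal of $\Sigma$, we remove from this vector its component along $-\zeta+w\nu+V\nn$, which is tangent to $\de\Sigma$. That component is $O(v^2)$, so $e=e_S+O(v^3)$. Orthogonality to the same vector gives the formula for $\kappa$. Finally, $V$ is comparable to $\dot\lambda<0$, and
\[
\kappa=|V|+\alpha w^2+O(\varepsilon|w|)\ge|V|-C\varepsilon^2 .
\]
Since $\varepsilon^2=t^{-1.06}$, this proves \eqref{kappa}.
\end{proof}

\subsection{The convex domain}
We want a convex set with inner normal $N$ along $\de\Sigma$. The following inequality is a scale-invariant form of the condition for convex $C^{1,1}$ extension in \cite{AM}. Primes denote values at a second point.

\begin{lemma}\label{lem:pair}
If $t_0$ is large, then for all $b=e^{-t}\zeta$ and $b'=e^{-t'}\zeta'$ in $\de\Sigma$,
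\[
N'\cdot(b-b')\ge\frac{c_0}{\lambda_0}\,|b|\,|N-N'|^2 .
\]
\end{lemma}

\begin{proof}
Put $\Delta=t-t'$, $\ell=|\zeta-\zeta'|$ and $m=N-\nn$. Note that $|\theta-\theta'|\le C\ell$. Since $\kappa'>0$,
\begin{equation}\label{I}
I:=\frac{N'\cdot(b-b')}{|b|}\ \ge\ \nn'\cdot\zeta+e'\nu'\cdot(\zeta-\zeta')+\kappa'(e^\Delta-1).
\end{equation}
Let $\hat Z,\hat Z'$ be the unit vectors $Z/|Z|$ at $\zeta,\zeta'$, and let $\omega'=\omega_{\lambda',g}$. Then
\[
\nn'\cdot\zeta=\frac{\omega'(\hat Z)-\nabla\omega'(\hat Z')\cdot\hat Z+\lambda-\lambda'}{\sqrt{1+|\nabla\omega'(\hat Z')|^2}\,\sqrt{1+\omega_{\lambda,g}(\hat Z)^2}} .
\]
Since $\|g\|_{C^2}\ll\lambda_0$, it follows that
\begin{equation}\label{strict}
\nn'\cdot\zeta\ge c_0\lambda_0\ell^2+\frac{V'}{\dot\lambda'}(\lambda-\lambda')-C(\lambda-\lambda')^2,\qquad\frac12\le\frac{V'}{\dot\lambda'}\le2 .
\end{equation}
Also $|\nn-\nn'|\le C_0(\lambda_0\ell+|\lambda-\lambda'|)$. It therefore suffices to prove
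\begin{equation}\label{suff}
I\ge\tfrac12c_0\lambda_0\ell^2+\lambda_0^{-1}\big((\lambda-\lambda')^2+|m-m'|^2\big).
\end{equation}

\emph{Case 1: $|\Delta|\le(t')^{0.16}$.} Taylor's formula gives
\[
\nu'\cdot(\zeta-\zeta')=w'\Delta+O(\ell^2+v^2\Delta^2),\qquad\lambda-\lambda'=\dot\lambda'\Delta+O(t^{-2}\Delta^2).
\]
Since $V'+e'w'=-\kappa'$, the inequalities \eqref{I} and \eqref{strict} yield
\[
I\ge(c_0\lambda_0-Cv)\ell^2+\kappa'(e^\Delta-1-\Delta)-Cv^3\Delta^2 .
\]
By \eqref{kappa}, the middle term is at least $c\,t^{-1.01}\Delta^2/(1+|\Delta|)$. Hence it is at least
\[
c\,\big(t^{-1.17}\Delta^2+t^{-1.01}\min(1,\Delta^2)\big).
\]
On the other hand, \eqref{conormal} gives $|m-m'|\le C(v\ell+v^2|\Delta|+\varepsilon\min(1,|\Delta|))$, and $(\lambda-\lambda')^2\le Ct^{-2}\Delta^2$. Since $v^3=t^{-1.29}$ and $\varepsilon^2=t^{-1.06}$, \eqref{suff} follows.

\emph{Case 2: $|\Delta|>(t')^{0.16}$.} With $t_*=\min(t,t')$, we have
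\[
|m-m'|^2+\kappa'\le Ct_*^{-0.86},\qquad|e'\nu'\cdot(\zeta-\zeta')|\le\tfrac12c_0\lambda_0\ell^2+Ct_*^{-0.86}.
\]
If $\Delta>0$, then $\kappa'(e^\Delta-1)\ge1$, and this dominates all the errors. If $\Delta<0$, then $\lambda-\lambda'\ge c\,t_*^{-0.85}$, while $\lambda-\lambda'\to0$ as $t_0\to\infty$. So the linear term in \eqref{strict} dominates them.
\end{proof}

Let $N_b=N/|N|$ at $b\in\de\Sigma$, and define
\[
\Omega=\operatorname{int}\bigcap_{b\in\de\Sigma}\{X:\ N_b\cdot(X-b)\ge0\}.
\]
By Lemma \ref{lem:pair}, $N_{b'}\cdot(b-b')\ge\frac12R_b|N_b-N_{b'}|^2$ with $R_b=c_0|b|/\lambda_0$. This says exactly that the ball of center $b+R_bN_b$ and radius $R_b$ lies in each of the half-spaces, hence in $\Omega$. So $\de\Sigma\subset\de\Omega$ and $0\in\de\Omega$. Since $|N_b-e_\tau|\le C_0\lambda_0$, the set $\Omega$ is the epigraph of a convex $C_0\lambda_0$-Lipschitz function $\omega(Z)$.

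Let $N_X$ be the inner unit normal of a supporting hyperplane at $X\in\de\Omega$. The same ball gives $N_X\cdot(b-X)\ge\frac12R_b|N_X-N_b|^2$. Adding $N_b\cdot(X-b)\ge0$, we obtain
\begin{equation}\label{normals}
|N_X-N_b|\le C_0\lambda_0\,|X-b|/|b| .
\end{equation}

\subsection{Proof of Theorem \ref{thm:convex}}
The hypersurface $\Sigma$ is a graph over the $(x,\tau)$ variables. This graph and its boundary have scale-invariant $C^3$ norms at most $C_0\lambda_0$. Extending the graph function and cutting off near the $y$-axis, we find $\varrho$ that vanishes on $\Sigma$ in a small ball $B_{r_1}$ and satisfies
\[
|\nabla^j(\varrho-y)|\le C_0\lambda_0|X|^{1-j}\qquad(0\le j\le3).
\]
For each fixed $x$, the function $\tau-\omega$ is increasing in $\tau$ along the curve $\{\varrho=0\}$, and it vanishes at the point of $\de\Sigma$ above $x$. Hence $\{\varrho=0\}\cap\overline\Omega=\overline\Sigma$ near $0$. Moving in $y$, with $x$ and $\tau-\omega$ fixed, we also see that
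\begin{equation}\label{dist}
\dist(X,\Sigma)\le C_0|\varrho(X)|\ \text{ in }\Omega,\qquad\dist(X,\de\Sigma)\le C_0|\varrho(X)|\ \text{ on }\de\Omega
\end{equation}
in a smaller ball $B_{r_0}$. We put $E=\Omega\cap B_{r_1}\cap\{\varrho<0\}$.

\medskip\emph{Minimality.} We use a sub-calibration, in the spirit of \cite{DP}. For hyperplanes in circular cones see \cite{Vi}. Let
\[
\psi=\log|X|+\frac\tau{10|X|},\qquad\cX=\frac{\nabla(\varrho\,e^{\eta\psi})}{|\nabla(\varrho\,e^{\eta\psi})|},
\]
where $\eta>0$ is a small dimensional constant. On $\Sigma$, the field $\cX$ is the unit normal and $\dv\cX=0$. Also $\cX(b)\cdot N_b=0$ on $\de\Sigma$.

Let $\cX_0$ be the same field with $y$ in place of $\varrho$. Then $\cX_0=e_y+\eta y\nabla_{x,\tau}\psi+O(\eta^2)$, and $\dv\cX_0=0$ on $\{y=0\}$. Hence $\dv\cX_0=y\,m_0$ and $\cX_0\cdot e_\tau=y\,m_1$, where $m_0,m_1$ are smooth and homogeneous, with
\[
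m_0=\eta\Delta_{x,\tau}\psi+O(\eta^2|X|^{-2}),\qquad m_1=\eta\,\de_\tau\psi+O(\eta^2|X|^{-1}).
\]
We have $|X|^2\Delta_{x,\tau}\psi\ge n-3-\frac{n+1}{10}>0$, and $|X|\de_\tau\psi\ge\frac1{25}$ where $|\tau|\le|X|/20$. So we can fix $\eta$ such that $m_0\ge c_0|X|^{-2}$ everywhere and $m_1\ge c_0|X|^{-1}$ on $\de\Omega$.

The function $|X|(\dv\cX-\varrho\,m_0)$ vanishes on $\Sigma$. For fixed $b$, the function $\cX\cdot N_b-\varrho\,m_1$ vanishes at $b$. Both have scale-invariant $C^1$ norm at most $C_0\lambda_0$. By \eqref{dist} and \eqref{normals},
\[
|\dv\cX-\varrho\,m_0|\le\frac{C_0\lambda_0|\varrho|}{|X|^2}\ \text{ in }\Omega\cap B_{r_0},\qquad|\cX\cdot N_X-\varrho\,m_1|\le\frac{C_0\lambda_0|\varrho|}{|X|}\ \text{ on }\de\Omega\cap B_{r_0}.
\]
If $\lambda_0$ is small, both $\dv\cX$ and $\cX\cdot N_X$ have the sign of $\varrho$.

Let $F\subset\Omega$ with $F\triangle E\Subset B_{r_0}$. Then $\ch_F-\ch_E$ and its trace also have the sign of $\varrho$, where they do not vanish. The origin is removable because $|\cX|=1$. The Gauss--Green formula gives
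\[
\pr(F;B_{r_0})-\pr(E;B_{r_0})\ge\int_\Omega(\ch_F-\ch_E)\dv\cX+\int_{\de\Omega}(\ch_F-\ch_E)\,\cX\cdot N_X\ge0 .
\]
By the coarea formula, $\Psi_\Omega(E;B_{r_0})=0$.

\medskip\emph{The density ratio.} By Lemma \ref{lem:drift}, \eqref{mu} and $\dot\sigma\to0$,
\[
e^{(n-1)t}\pr(E;B_{e^{-t}})=\int_t^\infty e^{-(n-1)(t'-t)}\big(A_g(P(t'))+o(1)\big)\,dt'=\frac{a(\sigma(t))}{n-1}+o(1).
\]
The curve $\sigma(t)$ accumulates at both points $(\pm\rho_0^k,0)$, where $a$ takes different values. So the ratio has no limit. This proves the theorem for $n_0=d+3$.

For larger $n$ take $\Omega\times\R^{n-n_0}$ and $E\times\R^{n-n_0}$. The same vector field proves minimality. By Fubini's theorem, the density ratio is a positive constant times $a(\sigma(t))+o(1)$. \qed

\end{document}
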